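# Steinberg varieties give all finite-dimensional simple modules of the affine iquantum group of type AIII₂ₙ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Su and Xu constructed a homomorphism from the quasi-split affine iquantum group of type $\mathrm{AIII}_{2n}^{(\tau)}$ to the equivariant K-group of a Steinberg variety of type C. We determine its kernel, for both ordinary and exotic Steinberg varieties. We then prove that, up to rescaling, every finite-dimensional simple module of the iquantum group comes from an exotic Steinberg variety. Each simple module determines an unordered pair in $\mathbb C^\times/q^{2\mathbb Z}$, and the modules of Luo–Su–Xu are, up to rescaling, exactly those with pair $\{q,-q\}$.

## 1. Introduction

Throughout, $n\ge1$, $N=2n+1$, and $q\in\mathbb C^\times$ is not a root of unity. Let $\widetilde{\mathbf U}^\imath$ be the algebra given at $v=q$ by the Drinfeld presentation of Lu–Pan–Wang–Zhang [LPWZ], as recalled in [LSX, Theorem 4.1]. Transcendental $q$ covers the generic case.

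Put $U=\widetilde{\mathbf U}^\imath/(C-q^N)$. Every finite-dimensional simple $\widetilde{\mathbf U}^\imath$-module becomes a $U$-module after twisting by an automorphism $B_{j,r}\mapsto z^rB_{j,r}$, $\Theta_{j,r}\mapsto z^r\Theta_{j,r}$, $C\mapsto z^2C$. A *rescaling* of a $U$-module is its twist by $B_{j,r}\mapsto z_jB_{j,r}$, $\mathbb K_j\mapsto z_jz_{N-j}\mathbb K_j$, with $z_j\in\mathbb C^\times$.

### Previous results

Following the even case of Su–Wang [SW], Luo–Su–Xu [LSX] constructed a homomorphism from $U$ to the convolution algebra of the $N$-step Steinberg variety of $G=\mathrm{Sp}_{2d}$. They proved surjectivity at each central character and obtained a family of simple modules $L_\phi$. Luo–Xu–Yang [LXY] extended the homomorphism to three parameters, using Kato's exotic nilpotent cone [Ka].

To my knowledge, neither the kernels nor the question whether these constructions give all simple modules had been settled. Classification theorems are known for related algebras: the rational reflection algebras [MR], the $q$-Onsager algebra [IT], and the symplectic twisted $q$-Yangians [GM]. For general affine quantum symmetric pairs, the one-dimensional modules are classified in [Sc], and simple modules with generic spectral parameter are constructed in [ALPV].

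### New results

Let
$$g(u)=\gamma\,(u-a)(u-b)/u,\qquad \gamma,a,b\in\mathbb C^\times .$$
Let $K_{d,g}$ be the convolution algebra of the exotic $N$-step Steinberg variety, specialized at $q^2,a,b$ as in §6, and let $\Psi_{d,g}:U\to K_{d,g}$ be the homomorphism defined there. For $g_0=q^{-1}u-qu^{-1}$ we recover the algebra and homomorphism of [LSX].

Let $Z$ be the ring of class functions on $G$. In §2.3 we define an algebra $\mathcal A_{d,g}$ by generators and relations. It is a quotient of $U\otimes Z$, and the added relations only prescribe the loop Cartan subalgebra and its commutation with the currents.

**Theorem A (the kernel).** For all $d$ and $g$, the map $\Psi_{d,g}$ induces a surjection $\mathcal A_{d,g}\to K_{d,g}$. Its kernel consists exactly of the elements killed by a power of the central element
$$\zeta(s)=\det(s^2-q^2)\det(s^2-q^4)\in Z .$$

**Theorem B (all simple modules).** Let $M$ be a finite-dimensional simple $U$-module.

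1. There is a unique unordered pair $\{a,b\}$ in $\mathbb C^\times/q^{2\mathbb Z}$, possibly with $a=b$, such that every eigenvalue on $M$ of $(q^{-1}u-qu^{-1})\mathbb K_{n+1}\boldsymbol\Theta_n(q^{-n}u^{-1})$ has the form
$$\mathrm{const}\cdot\frac{(u-a)(u-b)}{u}\cdot\frac{Q(q^{-2}u)}{Q(u)},\qquad Q\in\mathbb C(u)^\times.$$
2. For any $g$ whose zeros represent this pair, some rescaling of $M$ is the pullback of a simple $K_{d,g}$-module, for some $d$. It is a composition factor of the explicit $N^d$-dimensional module $R\otimes_Z\mathbb C_s$ of §2.4, for some $s\in G$.
3. Conversely, every simple $K_{d,g}$-module pulls back to a finite-dimensional simple $U$-module whose pair is given by the zeros of $g$. For fixed $g$, two pullbacks are isomorphic if and only if the two modules have isomorphic determinant twists (§7).

**Corollary C.** A finite-dimensional simple $U$-module is a rescaling of one of the modules $L_\phi$ of [LSX, Theorem 4.8] if and only if its pair is $\{q,-q\}$. Every pair occurs for some simple module.

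No genericity is assumed on $a$, $b$ or $s$. We do not treat even $N$ or roots of unity.

The proof locates the minimal generators of the kernel (§4), shows that a determinant twist makes them act by zero (§7), and lifts any finite-dimensional simple $U$-module to some $\mathcal A_{d,g}$ (§8). We borrow monomial bases from [BLM], the codimension-two method as used in [BFN], transfer maps from [Lu], and the spectral splitting of currents from [GTL].

## 2. Setup

### 2.1 Alphabets

An *alphabet* $X$ over a commutative algebra $B$ is a monic polynomial $P_X\in B[u]$ with invertible constant term, thought of as its multiset of roots. Its size $|X|=\deg P_X$ may vary between components of $\operatorname{Spec}B$. Addition of alphabets is multiplication of polynomials. Formal differences, called *virtual alphabets*, form a group $\mathrm{Div}(B)$.

We write $[x]$ for $u-x$. The alphabet $\bar X$ is obtained by inverting the roots, and $TX$ by multiplying them by $q^2$. The ring $\Lambda_k$ of symmetric Laurent polynomials in $k$ variables carries the universal alphabet of size $k$.

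We write $X\le Y$ for $P_X\mid P_Y$. Let $\mathfrak r(X\le Y)$ be the ideal generated by the coefficients of the remainder of $P_Y$ modulo $P_X$. Equivalently, it is generated by the coefficients of the negative powers of $u$ in $P_Y/P_X$, expanded at $\infty$. We say that $X\le Y$ *holds on* a module element if this ideal kills it.

Suppose $B$ is finite-dimensional, or complete local with residue field $\mathbb C$. Hensel's lemma then gives a unique decomposition $X=\sum_{c\in\mathbb C^\times}X^c$, where all roots of $X^c$ reduce to $c$. Moreover, $X\le Y$ if and only if $X^c\le Y^c$ for all $c$.

### 2.2 The relations of $U$

Put $\tau j=N-j$ and $i'=N+1-i$. For $1\le j<N$, define an $N$-tuple of virtual alphabets by
$$\Delta_j(x)_i=(\delta_{i,j+1}-\delta_{i,j})[x]+(\delta_{i',j+1}-\delta_{i',j})[x^{-1}].$$
Adding $\Delta_j(x)$ moves $x$ from site $j$ to site $j+1$, and moves $x^{-1}$ symmetrically. For an $N$-tuple $I$ of virtual alphabets and $i\le n$, put
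$$\rho_i(I;u)=q^{|I_i|-|I_{i+1}|}\,P_{(T-1)(I_{i+1}-T^{-1}I_i)}(u).$$

Set $e_j(x)=\mathbf B_j(q^{-j}x^{-1})=\sum_re_{j,r}x^{-r}$. For $i\le n$, set
$$\phi_i^+(u)=(q^{-1}u-qu^{-1})^{\delta_{in}}\,\mathbb K_{\tau i}\boldsymbol\Theta_i(q^{-i}u^{-1}),\qquad 
\phi_i^-(u)=(u-u^{-1})^{\delta_{in}}\,\mathbb K_i\boldsymbol\Theta_{\tau i}(q^{-\tau i}u).$$

Let $\langle\cdot\rangle$ denote the constant term in the variables of the currents $e_j$. Let $\oint$ denote the constant term of the expansion at $u=\infty$ (using $\phi^+$) minus that at $u=0$ (using $\phi^-$). For a rational function $F$, $\oint F$ is the sum of the residues of $F\,du/u$ on $\mathbb C^\times$.

Substitution in [LSX, Theorem 4.1 and Remark 4.2] gives the following relations, in which $f$ is any Laurent polynomial. The coefficients of the $\phi_i^\pm$ commute, their leading coefficients are invertible, and

$$e_j(x)\phi_i^\pm(u)=\rho_i(\Delta_j(x);u)\,\phi_i^\pm(u)e_j(x),\tag{R1}$$
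$$(x-q^2y)e_j(x)e_j(y)+(y-q^2x)e_j(y)e_j(x)=0,\tag{R2}$$
$$\big\langle f(x,y)[e_i(x),e_j(y)]\big\rangle=\frac{\delta_{j,\tau i}}{q-q^{-1}}\oint f(u,u^{-1})\phi_i(u)\qquad(j\ge i+2),\tag{R3}$$
$$\big\langle f(x,y)\big((y-x)e_i(x)e_{i+1}(y)-(qy-q^{-1}x)e_{i+1}(y)e_i(x)\big)\big\rangle=\frac{-\delta_{in}}{q-q^{-1}}\oint f(u,u^{-1})\phi_n(u).\tag{R4}$$

For $|i-j|=1$ and $f(x_1,x_2,y)$ symmetric in $x_1,x_2$, put
$$\mathrm{Ser}_{ij}(f)=\big\langle f\cdot\big(e_i(x_1)e_i(x_2)e_j(y)-[2]_qe_i(x_1)e_j(y)e_i(x_2)+e_j(y)e_i(x_1)e_i(x_2)\big)\big\rangle .$$
The Serre relations say that $\mathrm{Ser}_{ij}(f)=0$, except that
$$\begin{aligned}
\mathrm{Ser}_{n,n+1}(f)&=-q^2[2]_q\oint\Big\langle\frac{uf(x,u,u^{-1})}{(u-q^2x)(u-q^2x^{-1})}\,e_n(x)\Big\rangle\phi_n(u),\\
\mathrm{Ser}_{n+1,n}(f)&=-q^{-1}[2]_q\oint\Big\langle\frac{uf(x,u^{-1},u)}{(u-x)(u-q^{-2}x^{-1})}\,e_{n+1}(x)\Big\rangle\phi_n(u).
\end{aligned}\tag{R5}$$

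### 2.3 The algebra $\mathcal A$

A *labeling* is a map $\lambda$ from the $2d$ symbols $t_1^{\pm1},\dots,t_d^{\pm1}$ to $\{1,\dots,N\}$ with $\lambda(x^{-1})=\lambda(x)'$. There are $N^d$ labelings. We identify a labeling with its tuple of fibres $I=(I_1,\dots,I_N)$.

Let $W$ be the Weyl group of $G$, so that $Z=\mathbb C[t^{\pm1}]^W$. Let $R$ be the algebra of $W$-equivariant functions from labelings to $\mathbb C[t^{\pm1}]$. Then
$$R=\bigoplus_vR_v,\qquad R_v=\mathbb C[t^{\pm1}]^{W_v},$$
where $v=(|I_i|)_i$ and $W_v$ is the stabilizer of a labeling with these sizes. Each $R_v$ is $Z$-free of rank $|W/W_v|$. It is the universal ring for alphabets $I_i$ of sizes $v_i$ with $I_{i'}=\bar I_i$ and $P_{I_{n+1}}(0)=1$.

Write $1_v$ for the unit of $R_v$, and put $1_v=0$ for all other $v\in\mathbb Z^N$. The ring $Z$ is generated by the coefficients of $P_{\mathbf s}$, where $\mathbf s=\sum_iI_i$.

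Define $\mathcal A=\mathcal A_{d,g}$ to be the algebra generated by $U$ and $R$, subject to
$$\phi_i^\pm(u)=g(u)^{\delta_{in}}\rho_i(I;u),\quad\text{expanded at }\infty\text{ and }0\text{ respectively},\tag{A1}$$
$$e_j(x)P_{I_i}(u)=P_{I_i+\Delta_j(x)_i}(u)\,e_j(x),\qquad 1_ve_j(x)=e_j(x)1_{v+|\Delta_j(x)|}.\tag{A2}$$

**Lemma 2.1.** $Z$ is central in $\mathcal A$, and $\mathcal A$ is generated by $U$ and $Z$.

*Proof.* Centrality follows from $\sum_i\Delta_j(x)_i=0$. The leading coefficients of the $\phi_i^+$ separate the $v$, so they generate the $1_v$. The logarithms of the normalized $\phi_i^\pm$ give $p_k(I_j)-q^{2k}p_k(I_{j+1})$ for $1\le j<N$ and $k\ge1$, where $p_k$ is a power sum. Also $\sum_jp_k(I_j)\in Z$. Since $\sum_{j=0}^{N-1}q^{2kj}\ne0$, we can solve for every $p_k(I_j)$. ∎

### 2.4 The polynomial representation

Let $R$ act on itself by multiplication, and put
$$(\langle fe_j\rangle F)(I)=\sum_{x\in I_j}f(x)\prod_{y\in I_j\setminus\{x\}}c(x,y)\;F(I+\Delta_j(x)),\tag{2.1}$$
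where
$$c(x,y)=\frac{qx-q^{-1}y}{x-y}\quad(y\ne x^{-1}),\qquad c(x,x^{-1})=\frac{g(x^{-1})}{x^{-1}-x}.$$
These operators preserve $R$. Indeed, the sum times the Weyl denominator of $W_v$ is an anti-invariant Laurent polynomial, and is therefore divisible by that denominator.

**Lemma 2.2.** These operators define an action of $\mathcal A$ on $R$. Its image $S=S_{d,g}\subset\operatorname{End}_Z(R)$ has rank $N^{2d}$ over $Z$.

*Proof.* Define $\phi_i^\pm$ by (A1). Then (A2) and (R1) are immediate. For $g=g_0$, the remaining relations are [LSX, Theorem 4.3].

The formulas make sense for every Laurent polynomial $g$. Fix one of (R2)–(R5) and two labelings. Let $\omega_g(f)$ be the corresponding matrix coefficient of the difference of the two sides, tested against $f$. By inspection,
$$\omega_g(f)=\omega_1\Big(f\prod g(y^{-1})\Big),$$
where $y$ runs over the variables of the currents $e_{n+1}$ on the left side of the relation.

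Over $\mathbb C(t_1,\dots,t_d)$, the functional $\omega_1$ is supported at finitely many points, with coordinates of the form $q^kt_l^{\pm1}$. The function $\prod g_0(y^{-1})$ is invertible at these points. Hence $\omega_{g_0}=0$ implies $\omega_1=0$, and so $\omega_g=0$.

Over the same field, $R$ gives all diagonal matrices indexed by labelings. Each move in (2.1) has a nonzero coefficient, and any labeling can be reached from any other by moves. So $S$ spans the full matrix algebra. ∎

## 3. The homogeneous relations

Let $U^{[h,l]}$ be the algebra generated by the $e_{j,r}$, $h\le j\le l$, subject to (R2)–(R5) with all right sides replaced by zero. Write $\mathsf E_j$ for the span of the $e_{j,r}$, and $e_j$ for $e_{j,0}$.

This algebra is graded by $\mathbf k=(k_j)$, the number of letters of each colour $j$. Its $\mathbf k$-component is a module over $\Lambda_{\mathbf k}=\bigotimes_j\Lambda_{k_j}$, which acts by multiplying the test function in $\langle f\,e_{j_1}(x_1)\cdots e_{j_p}(x_p)\rangle$. This action preserves the relations. Let $V_j$ be the alphabet of variables of colour $j$.

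**Lemma 3.1.** We have $\mathsf E_j^k=\Lambda_k\,e_j^k$. Up to nonzero constants,
$$e_j^{k-1}\langle fe_j\rangle=\Big(\oint f\,\frac{P_{TV_j}}{P_{V_j}}\Big)e_j^k,\qquad
\langle fe_j\rangle e_j^{k-1}=\Big(\oint f\,\frac{P_{T^{-1}V_j}}{P_{V_j}}\Big)e_j^k .$$

*Proof.* This is the standard Hall–Littlewood calculation. Relation (R2) kills the images of the operators
$$D_r=\frac{q^{-1}x_r-qx_{r+1}}{x_r-x_{r+1}}(1-\sigma_r),$$
where $\sigma_r$ exchanges $x_r$ and $x_{r+1}$. The Demazure–Lusztig operators $q-D_r$ define an action of the finite Hecke algebra, which is semisimple. Hence the space of test functions is $\Lambda_k\oplus\sum_r\operatorname{im}D_r$.

The projection onto $\Lambda_k$ is
$$f\longmapsto\frac1{[k]_q!}\sum_{\sigma\in\mathfrak S_k}\sigma\Big(f\prod_{r<r'}\frac{qx_r-q^{-1}x_{r'}}{x_r-x_{r'}}\Big),$$
because this map is $\Lambda_k$-linear, kills each $\operatorname{im}D_r$, and fixes $1$. Apply it to $f(x_k)$ and to $f(x_1)$. ∎

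**Lemma 3.2.**

(a) The $\mathbf k$-component of $F=U^{[h,l]}/\sum_{j>h}\mathsf E_jU^{[h,l]}$ is generated over $\Lambda_{\mathbf k}$ by $e_h^{k_h}\cdots e_l^{k_l}$. The conditions $V_{j+1}\le V_j$, for $h\le j<l$, hold on it.

(b) The $\mathbf k$-component of $U^{[h,l]}/\big(\sum_{j<l}\mathsf E_jU^{[h,l]}+\sum_{j>h}U^{[h,l]}\mathsf E_j\big)$ is generated by $e_l^{k_l}\cdots e_h^{k_h}$. The equalities $V_j=TV_{j+1}$, for $h\le j<l$, hold on it.

*Proof.* (a) For one node, use Lemma 3.1. Next take two nodes, called $1,2$.

Test functions for $e_2(y_1)e_2(y_2)e_1(x)$ are generated, over those symmetric in $y_1,y_2$, by $1$ and $qy_2-q^{-1}x$. The Serre relation and (R4) therefore give $\mathsf E_2^2\mathsf E_1\subset\mathsf E_2\mathsf E_1\mathsf E_2+\mathsf E_1\mathsf E_2^2$. By induction,
$$\mathsf E_2^m\mathsf E_1\subset\mathsf E_2\mathsf E_1\mathsf E_2^{m-1}+\mathsf E_1\mathsf E_2^m.\tag{3.1}$$

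Modulo $\mathsf E_1^{k+1}\mathsf E_2$, we may put $x=q^2y$ in $\mathsf E_1^ke_2(y)e_1(x)$. The ring $\Lambda_k[x^{\pm1}]$ is generated by $\Lambda_{k+1}$ and $x^{\pm1}$. So $\mathsf E_1^k\mathsf E_2\mathsf E_1$ is generated over $\Lambda_{(k+1,1)}$, modulo $\mathsf E_1^{k+1}\mathsf E_2$, by $e_1^ke_2e_1$.

In $F$, the elements $w_r=e_1^re_2e_1^{k+1-r}$ satisfy $w_0=0$ and $w_{r+1}-[2]_qw_r+w_{r-1}=0$. Hence $w_k=[k]_q[k+1]_q^{-1}w_{k+1}$, and $\mathsf E_1^k\mathsf E_2\mathsf E_1\subset\mathsf E_1^{k+1}\mathsf E_2$ in $F$. Together with (3.1), this shows that $\sum\mathsf E_1^k\mathsf E_2^m$ is a right submodule of $F$ containing $1$. Thus $F_{(k,m)}=\Lambda_{(k,m)}e_1^ke_2^m$.

The zero modes satisfy the ordinary $q$-Serre relations. They therefore generate an algebra spanned by ordered monomials in $e_2,z,e_1$, where $z=e_1e_2-qe_2e_1$ and $ze_2=q^{-1}e_2z$. It follows that $F_{(k,m)}=0$ for $m>k$, and that otherwise $F_{(k,m)}$ is generated by $(e_1e_2)^me_1^{k-m}$.

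In $F_{(m-1,m-1)}e_1(x)e_2(y)$, multiples of $x-y$ land in $F_{(m-1,m)}\mathsf E_1=0$ by (R4). By induction, $V_1=V_2$ holds on $(e_1e_2)^m$. This proves (a) for two nodes.

In general, $\mathsf E_h^k\mathsf E_j=0$ in $F$ for $j\ge h+2$. By induction on $l-h$, the subspace $\sum_k\mathsf E_h^kU^{[h+1,l]}$ of $F$ equals $\sum\mathsf E_h^{k_h}\cdots\mathsf E_l^{k_l}$, and the conditions with $j>h$ hold on it. The two-node case gives the condition for $j=h$. It also shows that this subspace is stable under right multiplication by $\mathsf E_h$. So the subspace is all of $F$.

(b) Apply (a) after the automorphism $\mathbf B_j(z)\mapsto\mathbf B_{h+l-j}(z)$. This gives the stated generator and $V_j\le TV_{j+1}$. Applying (a) after the anti-automorphism $\mathbf B_j(z)\mapsto\mathbf B_j(z^{-1})$ gives $TV_{j+1}\le V_j$. ∎

## 4. Leading terms of the kernel

Filter $\mathcal A$ and $S$ by $\deg R=0$ and $\deg e_{j,r}=1$. Let $\mathcal G$ be the algebra generated by $R$ and $U^{[1,N-1]}$, subject to (A2). There are surjections
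$$\mathcal G\to\operatorname{gr}\mathcal A\to\operatorname{gr}S.$$

The component $\mathcal G_{\mathbf k}=R\,U^{[1,N-1]}_{\mathbf k}$ is an $R\otimes\Lambda_{\mathbf k}$-module, with $R$ acting on the left. By (A2), right multiplication by $P_{I_i}$ is given by the virtual alphabet
$$I_i+V_{i-1}-V_i+\bar V_{i'-1}-\bar V_{i'}\qquad(V_0=V_N=0).\tag{4.1}$$
Hence (4.1) is an actual alphabet on $\mathcal G_{\mathbf k}$.

In particular $P_{I_j}(x)e_j(x)=0$, and so $P_{\mathbf s}(x)e_j(x)=0$. Therefore $\mathcal G_{\mathbf k}$ is finite over $Z$. At each closed point of its support, every element of every $V_j$ occurs in $\mathbf s$.

Let $\mathcal N\subset\mathcal G$ be the two-sided ideal generated by the spaces
$$\mathfrak r(V_i\le I_i)\,\mathcal G_{\mathbf k},\qquad 1\le i\le n,\quad\operatorname{supp}\mathbf k\subset[i,\tau i].\tag{4.2}$$

Let $\Xi$ be the set of centrally symmetric $N\times N$ matrices over $\mathbb N$ with sum $2d$. It indexes the $W$-orbits on pairs of labelings. For $A\in\Xi$ let $R_A=\mathbb C[t^{\pm1}]^{W_A}$, where $W_A$ is the stabilizer of a pair. This is the universal ring for alphabets $X_{ij}$ of sizes $A_{ij}$, with $X_{i'j'}=\bar X_{ij}$ and $P_{X_{n+1,n+1}}(0)=1$. The $R_A$ are $Z$-free, of total rank $N^{2d}$.

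**Proposition 4.1.** The $Z$-module $\mathcal G/\mathcal N$ is generated by $N^{2d}$ homogeneous elements.

*Proof.* By Lemma 3.2(a) and induction, $\mathcal G$ is spanned by products
$$r\,w_{N-1}\cdots w_1,\qquad r\in R_v,\quad w_h\in\mathsf E_h^{k_{hh}}\mathsf E_{h+1}^{k_{h,h+1}}\cdots\mathsf E_{N-1}^{k_{h,N-1}}.\tag{4.3}$$
For fixed $v$ and $(k_{hj})$, their span is an image of $R_v\otimes\bigotimes\Lambda_{k_{hj}}$. Denote the corresponding alphabets by $V_{hj}$.

Order these spans lexicographically by $(\deg w_1,\deg w_2,\dots)$. By Lemma 3.2(a), modulo earlier spans we may impose
$$V_{h,j+1}\le V_{hj}.\tag{4.4}$$

Put $O_h=V_{hh}$ and $O_N=0$. Non-adjacent colours commute, so we can collect the first blocks of all the $w_h$ at the left, in the order $\mathsf E_{N-1}^{|O_{N-1}|}\cdots\mathsf E_1^{|O_1|}$.

Let $i\le n+1$ and apply (4.1) to the initial blocks, of colours $N-1,\dots,i'$. For $i=n+1$ it shows that $I_i-O_i-\bar O_i$ is an alphabet. For $i\le n$ it shows that the alphabet at site $i$ after these blocks is $I_i-\bar O_{i'}$. The next blocks have colours $\tau i,\dots,i$, so (4.2) applies to them. Thus, modulo $\mathcal N$,
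$$O_i+\bar O_{i'}\le I_i\qquad(i\le n+1).\tag{4.5}$$

The quotient of $R_v\otimes\bigotimes\Lambda_{k_{hj}}$ by (4.4) and (4.5) is either zero or a ring $R_A$. The identification is
$$X_{hj}=V_{h,j-1}-V_{hj}\quad(h<j,\ V_{hN}=0),\qquad X_{ii}=I_i-O_i-\bar O_{i'}.$$
Each $A\in\Xi$ occurs exactly once. ∎

Let $\mathcal N'=\mathcal G_+\mathcal N+\mathcal N\mathcal G_+$, where $\mathcal G_+$ is the part of positive degree. Let $\mathcal N(i,\mathbf k)$ be the image of (4.2) in $\mathcal N/\mathcal N'$. These images span $\mathcal N/\mathcal N'$.

**Proposition 4.2.** Let $(I,V)$ be a closed point in the support of the $R\otimes\Lambda_{\mathbf k}$-module $\mathcal N(i,\mathbf k)$, and put $\ell=N-2i$. Then $k_i=\dots=k_{\tau i}=m\ge1$, and for one choice of sign,
$$V_i=\pm\{q^{\ell-m+1},q^{\ell-m+3},\dots,q^{\ell+m-1}\},\qquad V_j=T^{i-j}V_i\quad(i\le j\le\tau i),\qquad V_i\le I_{i+1}.$$

*Proof.* Put $\mathfrak r=\mathfrak r(V_i\le I_i)$ and work in $\mathcal G_{\mathbf k}$ modulo $\mathcal N'$. We have $\mathbf k\ne0$, since otherwise $\mathfrak r=0$.

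*Step 1: reduction to one word.* The ideal $\mathfrak r$ kills a word whose last colour is not $i$: apply (4.2) to the preceding subword. It also kills a word whose first colour $j$ is not $\tau i$. Indeed, that letter changes site $i$ by $-\delta_{ij}[x]$, and (4.2) for the remaining subword reads $V_i-\delta_{ij}[x]\le I_i-\delta_{ij}[x]$.

So $\mathcal N(i,\mathbf k)$ is a quotient of $\mathfrak r\otimes_{\Lambda_{\mathbf k}}\bar F_{\mathbf k}$, where $\bar F$ is the module of Lemma 3.2(b) for $[i,\tau i]$. At our point, therefore, $V_j=TV_{j+1}$ and all $k_j$ equal some $m$. Moreover,
$$\mathcal N(i,\mathbf k)=\mathfrak rw,\qquad w=e_{\tau i}^m\cdots e_i^m.$$
Applying (4.1) to the first block gives $V_{\tau i}\le I_{\tau i}$, that is, $\bar V_{\tau i}\le I_{i+1}$.

Pass to the completion $\mathcal O$ of $R\otimes\Lambda_{\mathbf k}$ at the point. Then $\mathfrak r=\sum_c\mathfrak r^c$, where $\mathfrak r^c=\mathfrak r(V_i^c\le I_i^c)$. Fix $c$ with $\mathfrak r^cw\ne0$. Let $\nu(y)$ be the multiplicity of $y$ in $V_i$ at the closed point. Then $\nu(c)\ge1$.

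*Step 2: the last letter.* Define an $\mathcal O$-linear map $\beta$ on $\mathcal O[x^{\pm1}]$ by letting $\beta(x^r)$ be $w$ with its last letter replaced by $e_{i,r}$. By Lemma 3.1, up to a nonzero constant,
$$\beta(f)=\Big(\oint f\,P_{TV_i}/P_{V_i}\Big)w.$$
Thus $\beta$ factors through $\prod_y\mathcal O[x]/P_{V_i^y}(x)$. Call its components $\beta_y$. By (4.2) for the subword preceding the last letter, $\beta$ kills the ideal $\mathfrak r(V_i\le I_i+[x])$. In a factor with $y\ne c$, this ideal contains $\mathfrak r^c$.

If $\nu(y)>\nu(q^{-2}y)$, then $P_{TV_i}/P_{V_i}$ has a pole at $y$ at the closed point. Hence $\beta_y$ has image $\mathcal Ow$, which forces $y=c$. So $\nu(y)\le\nu(q^{-2}y)$ for all $y\neq c$. It follows that $V_i$ is supported on $\{c,q^2c,q^4c,\dots\}$, with weakly decreasing multiplicities.

*Step 3: $\nu(c)=1$.* Since $\nu(q^{-2}c)=0$, we have
$$\beta_c(f)=\operatorname{Res}\big(f\varepsilon\,du/P_{V_i^c}\big)\,w,$$
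where $\varepsilon$ is a unit of $\mathcal O[u]/P_{V_i^c}$ and Res is the total residue along $P_{V_i^c}=0$. If $\nu(c)\ge2$, then $f=x^{\nu(c)-2}/\varepsilon$ satisfies $\beta_c(f)=0$ and $\beta_c(xf)=w$.

Let $\mu_r$, for $r\ge1$, be the coefficient of $u^{-r}$ in $P_{I_i^c}/P_{V_i^c}$. These elements generate $\mathfrak r^c$. The elements $\mu_{r+1}-x\mu_r$ lie in $\mathfrak r(V_i^c\le I_i^c+[x])$, so
$$0=\beta_c\big((\mu_{r+1}-x\mu_r)f\big)=-\mu_rw.$$
This contradicts $\mathfrak r^cw\ne0$. Hence $V_i=\{c,q^2c,\dots,q^{2m-2}c\}$.

*Step 4: the first letter.* Repeat Step 2 with the first letter of $w$ and the second formula of Lemma 3.1. The resulting map kills $\mathfrak r(V_i\le I_i+[x^{-1}])$. Its component at $y=q^{2m-2-2\ell}c$, the last element of the string $V_{\tau i}$, has image $\mathcal Ow$. As before, this forces $y^{-1}=c$. Therefore $c=\pm q^{\ell-m+1}$ and $V_i=\bar V_{\tau i}\le I_{i+1}$. ∎

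## 5. The kernel

Let $J=\ker(\mathcal A\to S)$.

**Proposition 5.1.** The kernel of $\mathcal G\to\operatorname{gr}S$ is $\mathcal N$. Consequently, $\operatorname{gr}J$ is the image of $\mathcal N$, and $J$ is the set of elements killed by a power of $\zeta$.

*Proof.* In Proposition 4.2, the alphabet $V_n=\pm\{q^{2-m},\dots,q^m\}$ contains $\pm q$ or $\pm q^2$, and hence so does $\mathbf s$. So a power of $\zeta$ kills $\mathcal N(i,\mathbf k)$. By induction on degree, each element of $\mathcal N$ is killed by a power of $\zeta$.

Lift the generators of Proposition 4.1 to $S$. Let $S'$ be their $Z$-span, and $S'_{\le p}$ the span of those of degree at most $p$. Since $\mathcal N$ is torsion, $S_{\le p}/S'_{\le p}$ is torsion. By Lemma 2.2, the $N^{2d}$ generators are then linearly independent, so $S'$ is free.

We claim $S=S'$. In Proposition 4.2, the alphabets $V_i$ and $V_{i+1}$ contain $\pm q^k$ and $\pm q^{k-2}$ respectively, where $k=\ell+m-1$. Unless $(i,m)=(n,1)$, we have $k\ge2$, so these two numbers are neither equal nor inverse. Requiring both to occur in $\mathbf s$ is a condition of codimension at least two on $\operatorname{Spec}Z$.

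Hence, at a height-one prime $\mathfrak p$ of $Z$, the ideal $\mathcal N_{\mathfrak p}$ is generated by the coefficients of
$$P_{I_n}(x)\,e_{n+1}(y)e_n(x).$$
(The other order of the two currents gives zero.) In (2.1), the factor $P_{I_n}(x)$ kills every term of this operator except those with $x=y^{-1}$, and these return to the original labeling. So each coefficient acts as multiplication by a rational function. Applying it to $1$ shows that this function lies in $R$.

Thus $\mathcal N_{\mathfrak p}$ maps to zero in $\operatorname{gr}S_{\mathfrak p}$, and $S_{\mathfrak p}=S'_{\mathfrak p}$. Since $Z$ is normal, $S'$ is free and $S$ is torsion-free, we get $S\subset\bigcap_{\mathfrak p}S'_{\mathfrak p}=S'$.

Now $S_{\le p}/S'_{\le p}$ is a torsion submodule of the free module $S'/S'_{\le p}$, so it is zero. Hence the generators of Proposition 4.1 map to a $Z$-basis of $\operatorname{gr}S$. The torsion ideal $\mathcal N$ therefore maps to zero, and $\mathcal G/\mathcal N\cong\operatorname{gr}S$.

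It follows that $\operatorname{gr}J$ is the image of $\mathcal N$. By induction on degree, every element of $J$ is killed by a power of $\zeta$. The converse holds because $S$ is torsion-free. ∎

## 6. Geometry and the proof of Theorem A

Let $\mathscr F$ be the variety of $N$-step isotropic flags in $\mathsf V=\mathbb C^{2d}$. Its torus-fixed points are the labelings, and $K^G(\mathscr F)=R$. The nilradical of the parabolic subgroup $P_\lambda$ has root set
$$\mathfrak n_\lambda=\{y/x:\lambda(y)<\lambda(x)\}.$$

Let $\mathbb V=\Lambda^2\mathsf V\oplus\mathsf V\oplus\mathsf V$, with one copy of $\mathbb C^\times$ scaling each summand. Let $\mathbb V_\lambda$ be the sum of the weight spaces that pair negatively with the cocharacter $\lambda-(n+1)$. These spaces form a $G$-equivariant bundle $\mathcal M$ over $\mathscr F$. The exotic Steinberg variety is $\mathcal Z=\mathcal M\times_{\mathbb V}\mathcal M$ [Ka, LXY].

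Define $K_{d,g}$ by specializing the three scaling parameters in $K^{G\times(\mathbb C^\times)^3}(\mathcal Z)$. We require the Euler factor of a weight $\alpha$ in the three summands to vanish at $\alpha=q^2$, $\alpha=a$ and $\alpha=b$, respectively.

For $g=g_0$ we may instead take $\mathbb V=S^2\mathsf V=\mathfrak{sp}_{2d}$, with Euler factors vanishing at $\alpha=q^2$. This gives the ordinary Steinberg variety of [LSX].

**Proposition 6.1.** For either choice of $\mathbb V$, the convolution action on the K-group of the zero fibre $\mathscr F$ identifies the specialized algebra with $S_{d,g}$.

*Proof.* Over the $G$-orbit $\mathcal O_A\subset\mathscr F\times\mathscr F$, the variety $\mathcal Z$ is a vector bundle with fibre $\mathbb V_\lambda\cap\mathbb V_\mu$. Its specialized K-group is $R_A$.

Order the orbits so that initial unions are closed. Take a class supported over the union ending with $\mathcal O_A$, with restriction $h\in R_A$. By localization, its matrix coefficient at a fixed point $(\lambda,\mu)\in\mathcal O_A$ is
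$$h\cdot\frac{\mathrm{eu}(\mathbb V_\mu/\mathbb V_\lambda\cap\mathbb V_\mu)}{\mathrm{eu}(\mathfrak p_\lambda/\mathfrak p_\lambda\cap\mathfrak p_\mu)}.$$
Up to a unit of $R_A$, this is $h\,c_{\lambda\mu}$, where $c_{\lambda\mu}$ is the product of $c(x,y)$ over the roots $y/x\in\mathfrak n_\mu\setminus\mathfrak n_\lambda$. Since $c_{\lambda\mu}\ne0$, the exact sequences for closed and open subsets show that the action is faithful.

Moving $k$ symbols from site $j$ to site $j+1$ corresponds to a closed orbit [LSX, §2.3]. By (2.1) and the symmetrization in Lemma 3.1, the operator $e_j^k/[k]_q!$ has coefficient $c_{\lambda\mu}$ on these orbits and zero elsewhere. The cases $k=0,1$ show that the image contains $S$.

For the reverse inclusion, it suffices to find elements of $S$ supported on $\overline{\mathcal O}_A$ with any prescribed coefficient in $R_Ac_{\lambda\mu}$ on $\mathcal O_A$. We use the products (4.3) attached to $A$.

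For $(\lambda,\mu)\in\mathcal O_A$, their blocks give a path $\lambda=\lambda_0,\dots,\lambda_p=\mu$. The block $(h,j)$ moves the symbols $x$ with $\lambda(x)=h$ and $\mu(x)>j$. For any symbols $x,y$, the sign of $\lambda_r(x)-\lambda_r(y)$ is monotone in $r$:

- If they do not both move in the same direction, the difference itself is monotone.
- If both move right from the same site, they travel together until one stops.
- If both move right from different sites, the one on the right finishes before the other starts.
- If both move left, apply the preceding cases to their inverses.

Therefore $\mathfrak n_\mu\setminus\mathfrak n_\lambda=\bigsqcup_r(\mathfrak n_{\lambda_r}\setminus\mathfrak n_{\lambda_{r-1}})$. So the fibre product of the closed orbits of the blocks is an irreducible projective variety of dimension $\dim\mathcal O_A$, whose image contains $\mathcal O_A$.

Its image is thus $\overline{\mathcal O}_A$, and the preimage of $\mathcal O_A$ is an irreducible finite equivariant cover. Since $P_\lambda\cap P_\mu$ is connected, this cover has degree one. Hence our path is the only one contributing at $(\lambda,\mu)$, and it contributes $c_{\lambda\mu}$ up to a nonzero constant. The test functions surject onto $R_A$, as in Proposition 4.1. ∎

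We identify $K_{d,g}$ with $S_{d,g}$, and let $\Psi_{d,g}$ be the map $U\to S_{d,g}$. Theorem A now follows from Propositions 5.1 and 6.1.

## 7. Determinant twists

Let $D=E+\bar E$, with $E$ an alphabet over $\mathbb C$, and put $D_i=T^{n+1-i}D$. Then $D_{i'}=\bar D_i$, and adding $(D_i)$ to $I$ leaves every $\rho_i$ unchanged. So there is a homomorphism
$$\pi_D:\mathcal A_{d+N|E|,g}\to\mathcal A_{d,g},\qquad I_i\mapsto I_i+D_i,\quad 1_v\mapsto1_{v-(|D|,\dots,|D|)},$$
which is the identity on the generators of $U$. The same formulas define a $\Lambda_{\mathbf k}$-linear homomorphism on $\mathcal G$.

The *determinant twist* of a module $M$ is $M^D=\pi_D^*M$. It has the same underlying $U$-module as $M$.

We have $\pi_D(J)\subset J$. To see this, take $E=[z]$ with $z$ an indeterminate. The resulting map to the torsion-free $Z[z^{\pm1}]$-module $S_{d,g}[z^{\pm1}]$ sends $\zeta$ to a nonzero element of $Z[z^{\pm1}]$. It therefore kills $J$, by Proposition 5.1. Now specialize $z$ and iterate.

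**Theorem 7.1.** Every finite-dimensional $\mathcal A_{d,g}$-module $M$ has a determinant twist on which $J$ acts by zero.

*Proof.* Choose $L\ge1$ such that $|k|\le L$ whenever $\pm q^k$ occurs in an alphabet at a point of $\operatorname{supp}_RM$. Choose $D$ with underlying set $\{\pm q^k:|k|\le L\}$. We consider the twists by multiples of $D$. With $\ell=N-2i$, the alphabets $D_i$ and $D_{i+1}$ have underlying sets
$$\{\pm q^k:|k-\ell-1|\le L\}\qquad\text{and}\qquad\{\pm q^k:|k-\ell+1|\le L\}.$$
For the string $V_i$ of length $m$ in Proposition 4.2, this gives two cases.

(i) If $m\le L$, every element of $V_i$ occurs in $D_i$.

(ii) If $m>L$, the element $\pm q^{\ell+m-1}$ of $V_i$ does not occur in $I_{i+1}$ at any point of $\operatorname{supp}_RM^{rD}$, for any $r\ge0$.

Suppose $M'=M^{rD}$ is killed by $J_{\le p-1}$. This holds for $p=1$, since $J_{\le0}=0$. Every further twist of $M'$ is also killed by $J_{\le p-1}$.

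For $\xi\in\mathcal N$ of degree $p$, use Proposition 5.1 to choose an element of $J_{\le p}$ with the same image in $\operatorname{gr}_p\mathcal A$. Let $o_{M'}(\xi)\in\operatorname{End}M'$ be its action. The map $o_{M'}$ is well defined, is left $R$-linear, and kills $\mathcal N'$. It vanishes if and only if $J_{\le p}$ kills $M'$. Also $o_{(M')^{D'}}=o_{M'}\circ\pi_{D'}$.

If $m>L$, then $o_{M'}$ vanishes on $\mathcal N(i,\mathbf k)$. Indeed, by (ii) and the condition $V_i\le I_{i+1}$, this module and $M'$ have disjoint $R$-supports. The same holds after any further twist by a multiple of $D$.

Now let $m\le L$. The map $\pi_{r'D}$ sends the space (4.2) into
$$\mathfrak r(V_i\le I_i+r'D_i)\,\mathcal G_{\mathbf k}\ \subset\ \mathfrak r(V_i\le r'D_i)\,\mathfrak r(V_i\le I_i)\,\mathcal G_{\mathbf k}.$$
By Proposition 4.2, $\Lambda_{\mathbf k}$ acts on the module $\mathcal N(i,\mathbf k)$ of the target through an Artinian quotient. By (i), $V_i\le r'D_i$ holds in this quotient for large $r'$. The displayed space then lies in $\mathcal N'$.

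There are finitely many $(i,\mathbf k)$ of degree $p$. Hence $J_{\le p}$ kills $(M')^{r'D}$ for large $r'$.

Finally, a nonzero $\mathcal N(i,\mathbf k)$ has degree $m(\ell+1)\le2nm$. For $p>2nL$ only case (ii) occurs, so no further twist is needed. Thus a single twist is killed by $J_{\le p}$ for all $p$. ∎

**Example.** The twist cannot be omitted, and $J$ can be nonzero. Let $n=d=1$ and $g=(u-q^{-1})(u+q)/u$. Put $e_j(x)=0$, $I_1=I_3=0$ and $I_2=[q]+[q^{-1}]$. Then $\phi_1=q^{-2}(u-q^3)(u+q)/u$ has no poles on $\mathbb C^\times$, so this defines a one-dimensional $\mathcal A$-module. It is not an $S$-module, because by (2.1) the element $1_{(0,2,0)}e_2e_1$ of $S$ is a function with value $g(q)/(q-q^{-1})\ne0$ at this point.

## 8. Lifting a simple $U$-module

Let $M$ be a finite-dimensional simple $U$-module. Let $\mathcal H\subset\operatorname{End}M$ be the commutative algebra generated by the coefficients of the $\phi_i^\pm$.

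Relation (R1) gives $[\Theta_{j,1},e_j(x)]=(c_1x+c_2x^{-1})e_j(x)$, with constants $c_1\ne0$ and $c_2$. The minimal polynomial of $\operatorname{ad}\Theta_{j,1}$ therefore gives a nonzero Laurent polynomial $p_j$ with $p_j(x)e_j(x)=0$ on $M$.

By (R3) and (R4), $p_i(u)(\phi_i^+-\phi_i^-)=0$. So the $\phi_i^\pm$ are expansions of one rational function
$$\phi_i(u)=\kappa_i\,u^{-\delta_{in}}P_{\Phi_i}(u),\qquad\kappa_i\in\mathcal H^\times,\quad\Phi_i\in\mathrm{Div}(\mathcal H),\quad|\Phi_i|=2\delta_{in}.$$

The algebra $(\mathcal H\otimes\mathcal H)[x^{\pm1}]$ acts on $\operatorname{End}M$-valued series by left multiplication, right multiplication and multiplication by $x$. Let $\mathcal C_j$ be its quotient by the annihilator of $e_j(x)$. This algebra is finite-dimensional. Let $\partial_j:\mathrm{Div}(\mathcal H)\to\mathrm{Div}(\mathcal C_j)$ be the right image minus the left image. By (R1),
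$$\partial_j\Phi_i=(T-1)\big(\Delta_j(x)_{i+1}-T^{-1}\Delta_j(x)_i\big).\tag{8.1}$$

If $\partial_jX=0$ for all $j$, the coefficients of $P_X$ commute with $U$. Schur's lemma then gives $X\in\mathrm{Div}(\mathbb C)$.

**Lemma 8.1.** Let $p\in\mathbb Z[T^{\pm1}]$ have both extreme coefficients $\pm1$. Suppose $X\in\mathrm{Div}(\mathcal H)$ satisfies $\partial_jX=p(T)X_j$ for all $j$. Then $X=X_0+p(T)Y$, with $X_0\in\mathrm{Div}(\mathbb C)$ and $\partial_jY=X_j$.

*Proof.* Fix representatives for $\mathbb C^\times/q^{2\mathbb Z}$. For finite-dimensional $B$, the Hensel decomposition gives $\mathrm{Div}(B)=\mathbb Z[T^{\pm1}]\otimes\mathrm{Div}_0(B)$, functorially in $B$, where $\mathrm{Div}_0$ is the part supported on the representatives. Division by $p$ with remainder therefore commutes with $\partial_j$. Take $Y$ to be the quotient and $X_0$ the remainder. Then $\partial_jY=X_j$ and $\partial_jX_0=0$. ∎

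For a coset $\Gamma\in\mathbb C^\times/q^{2\mathbb Z}$, put $\Phi_i^\Gamma=\sum_{c\in\Gamma}\Phi_i^c$. By (8.1) and Lemma 8.1, its size is the same integer on every component of $\operatorname{Spec}\mathcal H$.

**Lemma 8.2.** $|\Phi_i^\Gamma|\ge0$ for all $i\le n$ and all $\Gamma$.

*Proof.* Suppose $m=|\Phi_i^\Gamma|<0$. Write $\kappa=\kappa_i$, and factor $\phi_i=\varphi\eta$ with
$$\varphi=\kappa\,u^{-m-1}P_{\Phi_i^\Gamma}.$$
Then $\varphi$ is regular at $0$, has poles only in $\Gamma$, and equals $\kappa u^{-1}+O(u^{-2})$ at $\infty$. In particular $\oint u\varphi=\kappa$. The function $\eta$ is regular and invertible on $\Gamma$.

On $M$, both sides of (R3)–(R5) depend only on finite jets of $f$ at finitely many points. We may therefore use germs as test functions, with coefficients in $\mathcal H$ multiplying from the left. Let $1_\Gamma$ be the germ equal to $1$ at points of $\Gamma$ and to $0$ at the other points. Put
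$$E(x)=1_\Gamma(x)e_i(x),\qquad F(y)=1_\Gamma(y^{-1})\,\eta(y^{-1})^{-1}e_{\tau i}(y),$$
with modes $E_r=\langle x^rE\rangle$ and $F_r=\langle y^rF\rangle$.

Let $\epsilon=q^{-\delta_{in}}$. By (R1),
$$\kappa E_r=\epsilon^{-1}q^2E_r\kappa,\qquad\kappa F_r=\epsilon q^{-2}F_r\kappa.$$
So all these modes are nilpotent, and $\kappa$ has an eigenspace $M_\chi\neq0$, with eigenvalue $\chi\ne0$, that is killed by all $E_r$.

We will find a linear combination $E_*$ of the $E_r$, and $0\ne w\in M_\chi$, such that
$$(E_*F_0-\epsilon F_0E_*)F_0^kw=\frac{\kappa}{q-q^{-1}}F_0^kw\qquad(k\ge0).\tag{8.2}$$
This is a contradiction. Indeed, induction gives
$$E_*F_0^kw=\frac{\chi\,\epsilon^{k-1}}{q-q^{-1}}(1+q^{-2}+\dots+q^{2-2k})F_0^{k-1}w,$$
so $F_0^kw\ne0$ for all $k$, whereas $F_0$ is nilpotent.

By (8.1),
$$\partial_i\Phi_i=[q^2x]-[q^{-2}x]+\delta_{in}\big([q^2x^{-1}]-[x^{-1}]\big).$$
The formula for $\partial_{\tau i}\Phi_i$ is its negative with $x$ inverted. Hence $\eta$ commutes with $E$ and $F$, unless $i=n$ and $\Gamma\ne\Gamma^{-1}$.

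*Case 1: $i<n$.* Relation (R3) gives $[E_1,F_0]=\kappa/(q-q^{-1})$. Take $E_*=E_1$ and any $w$.

*Case 2: $i=n$ and $\Gamma\ne\Gamma^{-1}$.* Here
$$E(x)\eta(y^{-1})^{-1}=\frac{x-y}{x-q^2y}\,\eta(y^{-1})^{-1}E(x)$$
for $y$ near a point of $\Gamma^{-1}$. Apply (R4) to the regular germ
$$f=\frac{x^2-q^2}{q^2y-x}\,1_\Gamma(x)1_\Gamma(y^{-1})\,\eta(y^{-1})^{-1}.$$
With $E_*=E_2-q^2E_0$, it gives $E_*F_0-q^{-1}F_0E_*=\kappa/(q-q^{-1})$. Again any $w$ works.

*Case 3: $i=n$ and $\Gamma=\Gamma^{-1}$.* Now $E,F,\varphi$ satisfy (R4) and (R5) in place of $e_n,e_{n+1},\phi_n$. This uses that $\eta$ commutes with $E$ and $F$, and that all poles on $\mathbb C^\times$ of the new integrands lie in $\Gamma$. Relation (R4) with $f=x$ gives
$$\theta:=E_1F_1-qF_1E_1=E_2F_0-q^{-1}F_0E_2-\frac{\kappa}{q-q^{-1}}.$$
The second relation in (R5), with $f=x_1x_2y$ and with $f=y^2$, gives
$$F_1^2E_1-[2]_qF_1E_1F_1+E_1F_1^2=0,\tag{8.3}$$
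$$F_0^2E_2-[2]_qF_0E_2F_0+E_2F_0^2=-q^{-1}[2]_qF_0\kappa.\tag{8.4}$$
Since $\kappa F_0=q^{-3}F_0\kappa$, equation (8.4) says exactly that $\theta F_0=qF_0\theta$.

Choose an eigenvector $w\in M_\chi$ of $E_1F_1$, with eigenvalue $\mu$. By (8.3), $E_1F_1^kw=[k]_q\,\mu F_1^{k-1}w$. Nilpotence of $F_1$ forces $\mu=0$. Hence $\theta w=0$, and so $\theta F_0^kw=0$ for all $k$. This is (8.2) with $E_*=E_2$. ∎

Since $|\Phi_i|=2\delta_{in}$, Lemmas 8.1 and 8.2 give
$$\Phi_i=\delta_{in}([a]+[b])+(T-1)Y_i,\qquad\partial_jY_i=\Delta_j(x)_{i+1}-T^{-1}\Delta_j(x)_i.\tag{8.5}$$
The pair $\{a,b\}$ is unique modulo $q^{2\mathbb Z}$. Any representatives may be used, since changing them alters $Y_n$ by an element of $\mathrm{Div}(\mathbb C)$.

**Proposition 8.3.** If $g$ has zeros $a,b$, then a rescaling of $M$ extends to an $\mathcal A_{d,g}$-module for some $d$.

*Proof.* By (R1) and (8.5), each $\kappa_iq^{|Y_i|}$ commutes with $U$, so it is a scalar. Rescale so that
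$$\phi_i=g^{\delta_{in}}q^{-|Y_i|}P_{(T-1)Y_i}.$$

For $i\le n$ put $X_i=-\sum_{k=i}^nT^{k+1-i}Y_k$. Telescoping (8.5) gives
$$\partial_jX_i=\Delta_j(x)_i-T^{n+1-i}\Delta_j(x)_{n+1}.$$
We have $\sum_i\Delta_j(x)_i=0$, and $\Delta_j(x)_{n+1}$ is a multiple of $[x]+[x^{-1}]$. Therefore
$$\partial_j\Big(-\sum_{i\le n}(X_i+\bar X_i)\Big)=(T^{-n}+\dots+T^n)\,\Delta_j(x)_{n+1}.$$
By Lemma 8.1 there is $I_{n+1}\in\mathrm{Div}(\mathcal H)$ with $\partial_jI_{n+1}=\Delta_j(x)_{n+1}$ for all $j$.

Subtract an element of $\mathrm{Div}(\mathbb C)$ so that $I_{n+1}$ vanishes at one character of $\mathcal H$. By Schur's lemma, $I_{n+1}-\bar I_{n+1}$, $(-1)^{|I_{n+1}|}$ and $P_{I_{n+1}}(0)$ are scalar. They therefore equal $0$, $1$ and $1$.

For $i\le n$ define
$$I_i=T^{n+1-i}I_{n+1}+X_i,\qquad I_{i'}=\bar I_i.$$
Then $\partial_jI=\Delta_j(x)$ and $I_{i+1}-T^{-1}I_i=Y_i$. In particular, $\sum_iI_i$ is scalar, so it has constant size.

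Every alphabet over $\mathcal H$ divides an alphabet over $\mathbb C$, namely its norm. Adding $(D_i)$ as in §7, with $D$ large enough, thus makes every $I_i$ an actual alphabet. Let $2d$ be their total size. The universal property of the $R_v$ gives a homomorphism $R\to\mathcal H$. Relations (A1) and (A2) hold by construction. ∎

## 9. Proofs of Theorem B and Corollary C

Part 1 follows from (8.5). The pair is the image in $\mathbb Z[\mathbb C^\times/q^{2\mathbb Z}]$ of the divisor on $\mathbb C^\times$ of any eigenvalue, so it is unique.

For part 2, Proposition 8.3 and Theorem 7.1 make a rescaling of $M$ into a module over some $S=K_{d,g}$. It is simple, so $Z$ acts through a maximal ideal $\mathfrak m$.

Suppose it is not a composition factor of $R/\mathfrak mR$. Then some $\xi\in S$ acts as the identity on $M$ and nilpotently on $R/\mathfrak mR$. The Cayley–Hamilton theorem on the free $Z$-module $R$ gives $\xi^{N^d}\in\mathfrak mS$. This contradicts $\mathfrak mM=0$.

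For part 3, simple $S$-modules are finite-dimensional because $S$ is finite over $Z$. They remain simple over $U$ by Lemma 2.1, and (A1) gives their pair. Determinant twists do not change the underlying $U$-module.

Conversely, suppose one simple $U$-module carries two such structures $I$ and $I^*$, for the same $g$. By the proof of Lemma 2.1, both take values in $\mathcal H$. By (A2), $\partial_j(I-I^*)=0$ for all $j$, so $I-I^*$ is scalar. By (A1) and injectivity of $T-1$,
$$I_i-I_i^*=T^{n+1-i}(I_{n+1}-I_{n+1}^*).$$
Let $D^*$ and $D$ be the values of $I_{n+1}$ and $I_{n+1}^*$ at one character of $\mathcal H$. Then $I_i+D_i=I_i^*+D_i^*$ for all $i$, so the two twists coincide. This proves Theorem B.

The modules $L_\phi$ of [LSX] are the simple modules of the ordinary convolution algebras, by [CG, Theorem 8.6.12]. By Proposition 6.1, these algebras are the $K_{d,g_0}$, and $g_0$ has zeros $q$ and $-q$. Finally, $K_{0,g}=\mathbb C$ realizes any prescribed pair. This proves Corollary C. ∎
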